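\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rep}{\operatorname{rep}}

\title{Cell Decompositions for Preprojective Quiver Grassmannians of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

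\begin{document}
\begin{abstract}
We show that, over any acyclic quiver, the quiver Grassmannians of all preprojective and all preinjective representations admit cell decompositions.
The same holds for cokernels of irreducible monomorphisms into indecomposable preprojectives.
This extends the theorem of Rupel and Weist from generalized Kronecker quivers to all acyclic quivers.
We also obtain cell decompositions for two classes of regular exceptional representations of wild quivers.
\end{abstract}
\maketitle

\section{Introduction}
\noindent The quiver Grassmannian $\Gr_\bfe(M)$ is the projective variety of subrepresentations of dimension vector $\bfe$ in a quiver representation $M$.
As in \cite{cefr}, we say that $M$ has \emph{property (C)} if each $\Gr_\bfe(M)$ has a cell decomposition.
For rigid $M$ these varieties are smooth \cite{cr}, and it is conjectured that every rigid representation has property (C), see \cite{cefr,ci}.
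Rupel and Weist \cite{rw} single out the preprojective and preinjective representations as a particular case of this conjecture.

The conjecture is known for two families of quivers.
Rupel and Weist prove it for the generalized Kronecker quivers $K(n)$, where they also treat certain quotients of preprojectives.
Cerulli Irelli, Esposito, Franzen and Reineke \cite{cefr} prove it for Dynkin and extended Dynkin quivers.
For rigid representations of arbitrary quivers, they establish the weaker statement that odd cohomology vanishes and the cycle map is an isomorphism.
For wild quivers with three or more vertices, property (C) has to our knowledge been available only for special representations, such as those in \cite{lor}.

Our first result settles the preprojective and preinjective case completely.
\begin{thm}\label{thm:A}
Let $Q$ be any acyclic quiver.
Every representation of $Q$ whose indecomposable summands are preprojective or preinjective has property (C).
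\end{thm}

Call $M/X$ a \emph{truncated preprojective} if $M$ is indecomposable preprojective and either $X=0$ or $X\to M$ is an irreducible monomorphism.
Here $X$ may be decomposable, and $M/X$ need not be rigid.
For $K(n)$ this class contains the representations $P_{m+1}^V$ of \cite{rw}, so the next result contains the main theorem of that paper.
\begin{thm}\label{thm:B}
Every truncated preprojective representation of an acyclic quiver has property (C).
\end{thm}

The method also reaches into the regular components.
\begin{thm}\label{thm:C}
An exceptional representation $M$ of an acyclic quiver $Q$ has property (C) in each of the following cases.
\begin{enumerate}
\item The Auslander-Reiten component of $M$ contains a truncated preprojective, for example a simple representation.
\item Each vertex of $Q$ is incident to at least two arrows, and the $\tau$-orbit of $M$ contains a string module.
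\end{enumerate}
\end{thm}
We do not prove the conjecture for all rigid representations.
By Corollary~\ref{cor:reduction}, what remains is the case of quasi-simple regular exceptional representations not covered by Theorem~\ref{thm:C}.

The outline of the proof comes from \cite{rw}.
Torus actions reduce the problem to a tree.
There one uses sequences $0\to X\to E\to S\to 0$ with $\dim\Ext(S,X)=1$, and has to find cells in the open set of those $U\subset X$ whose image in $\tau S$ is nonzero.
The general analysis of such sequences is due to \cite{cefr}.

The cover of $K(n)$ is a regular tree, and on it one can keep factoring out irreducible maps.
On a tree with leaves this process stops, because the maps to be factored out become surjective.
We therefore work with a larger family of objects of the derived category, each of which is thin for some other orientation of the tree.
When the process stops, we move to a different orientation, in which it can be resumed.
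In addition, we do not ask for one cell decomposition compatible with all the open sets that occur.
We split each open set into pieces and use a different filtration on each piece.

Section~\ref{sec:covering} explains how truncated preprojectives lift to trees.
Section~\ref{sec:trees} introduces the larger family and its combinatorics.
Section~\ref{sec:QG} contains the geometry and the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.
Theorem~\ref{thm:C} is proved in Section~\ref{sec:regular}.

\section{Quiver Covering Theory}\label{sec:covering}
\noindent Apart from universal covers, quivers are finite, connected and acyclic.
Representations are finite-dimensional over $\CC$, and $\Ext$ means $\Ext^1$.
The spaces $\Hom(X,Y)$ and $\Ext(X,Y)$ are the kernel and cokernel of
\begin{equation}\label{eq:ringel}
d_{X,Y}:\bigoplus_{x\in Q_0}\Hom_\CC(X_x,Y_x)\to\bigoplus_{\alpha:x\to y}\Hom_\CC(X_x,Y_y),\qquad (f_x)\mapsto(f_yX_\alpha-Y_\alpha f_x).
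\end{equation}
A representation is \emph{rigid} if it has no self-extensions, \emph{exceptional} if it is rigid and indecomposable, and \emph{thin} if all its spaces have dimension at most one.
We write $P_x$ and $I_x$ for the indecomposable projectives and injectives, so that $\rad P_x=\bigoplus_{x\to y}P_y$.
We put $\Gr(M)=\bigsqcup_\bfe\Gr_\bfe(M)$, with the reduced structure.
This variety is smooth at $U$ if $\Ext(U,M/U)=0$, because $d_{U,M/U}$ is the differential of its defining equations.

A morphism of quivers $p:R\to Q$ is an \emph{immersion} if it is injective on the arrows incident to each vertex.
Its push-down functor is given by $(p_*N)_x=\bigoplus_{p(v)=x}N_v$.
If $R$ is a finite tree, we call $N$ a \emph{lift} of $p_*N$.
Each finite subtree of the universal cover $\widetilde Q$ gives such an immersion.
A \emph{string module} is the push-down of a thin indecomposable representation supported on an (unoriented) path in $\widetilde Q$.

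\begin{lemma}\label{le:lift}
Let $\Sigma:\rep Q'\to\rep Q$ be a composition of reflection functors \cite{bgp}, and let $N$ be a representation of $\widetilde{Q'}$.
For every sufficiently large finite subtree $\Delta$ of the cover we have $\Sigma p_*N\cong p_*\widetilde\Sigma N$, where $\widetilde\Sigma$ replaces each reflection at $x$ by the reflections of $\Delta$ at all vertices over $x$.
\end{lemma}
\begin{proof}
The linear map whose kernel or cokernel defines the reflection at $x$ is the direct sum of the corresponding maps at the vertices over $x$.
If $\Sigma$ has $r$ factors, it suffices that $\Delta$ contain all vertices within distance $r+1$ of the support of $N$.
\end{proof}

\begin{lemma}\label{le:truncated}
Let $S=M/X$ be a truncated preprojective.
\begin{enumerate}
\item Every proper subrepresentation of $S$ embeds in $M$, and $\Gr(S)$ is smooth.
\item We have $S\cong\Sigma(P'_i/X')$, where $\Sigma:\rep Q'\to\rep Q$ is a composition of reflection functors, $P'_i$ is an indecomposable projective of $Q'$, and $X'$ is a direct summand of $\rad P'_i$.
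\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $V\subsetneq S$ have preimage $V'\subsetneq M$.
By irreducibility $X\to V'$ splits, so $V$ embeds in $M$.
As $S/V$ is a quotient of $M$, the space $\Ext(V,S/V)$ is a quotient of $\Ext(M,M)=0$.

(2) This is clear if $M$ is projective.
Otherwise, reflections at sinks take $\tau M$ to a simple projective, say at $i$.
After one more reflection at $i$, the minimal right almost split map to $M$ has become $\rad P'_i\to P'_i$.
The reflection functors in the opposite direction are right exact, which gives the claim.
\end{proof}

\begin{lemma}\label{le:twist}
Let $\Sigma$ be any composition of reflection functors and $X'$ a direct summand of $\rad P'_i$.
Then $\Gr(\Sigma(P'_i/X'))\cong\Gr(\Sigma(P'_i/X''))$ for a subrepresentation $X''$ generated by some of the arrows starting at $i$.
\end{lemma}
\begin{proof}
By the Krull-Schmidt theorem, an automorphism $u$ of $\rad P'_i$ carries such an $X''$ to $X'$.
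Send each arrow $\alpha$ starting at $i$ to $u(\alpha)$, and fix the other arrows and the vertices.
This defines an automorphism of $\CC Q'$, and $P'_i/X'$ and $P'_i/X''$ differ by the corresponding twist.

The twist acts on $D^b(\rep Q')\cong D^b(\rep Q)$ and fixes each $\tau^kP'_x$ up to isomorphism.
The indecomposable projectives of $Q$ are among these objects.
Hence on $\rep Q$ it is the twist by an automorphism of $\CC Q$ fixing the vertices, and this does not change quiver Grassmannians.
\end{proof}

\section{Representation Theory of Tree Quivers}\label{sec:trees}
\noindent In this section $Q$ is an orientation of a finite tree $\Delta$ which is not a Dynkin diagram.
We write $\cA=\rep Q$, $\cD=D^b(\cA)$, and $d(x,y)$ for the distance in $\Delta$.
The \emph{branches} at a vertex $i$ are the components of $\Delta\setminus\{i\}$.
The branch containing the neighbor $j$ is denoted $\Delta_j$.
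It is an \emph{arm} if $\{i\}\cup\Delta_j$ is a path.

\subsection{Height Functions}
We recall the description of $\cD$ from \cite{hap}.
Fix $\xi:\Delta\to\ZZ$ with $\xi(x)=\xi(y)+1$ for each arrow $x\to y$, and put $P(x,\xi(x)+2k)=\tau^{-k}P_x$ for $k\in\ZZ$.
The notation $P(x,t)$ always presupposes $t\equiv\xi(x)$ modulo $2$.
The Auslander-Reiten triangles give the mesh relations
\begin{equation}\label{eq:mesh}
[P(x,t)]+[P(x,t-2)]=\sum_{d(x,y)=1}[P(y,t-1)]
\end{equation}
in $K_0(\cD)$.
If $\Hom(P(x,t),P(y,s))\ne0$, then $s-t\ge d(x,y)$.
Together with the formula $\Hom(A,B[1])\cong\Hom(B,\tau A)^*$, this shows that
\begin{equation}\label{eq:support}
I=P(z,t)[1]\in\cA\ \text{ and }\ I_x\neq0\quad\Longrightarrow\quad \xi(x)\ge t+2+d(x,z).
\end{equation}

A \emph{height function} is a function $h\equiv\xi$ modulo $2$ whose values at adjacent vertices differ by one.
It orients $\Delta$ from larger to smaller values.
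The representations of this orientation form the heart $\cA_h$ of a t-structure on $\cD$, and $\cD\cong D^b(\cA_h)$.
The space of $E\in\cA_h$ at $x$ is $\Hom(P(x,h(x)),E)$.
The indecomposables of $\cA_h$ are the preprojectives $P(x,t)$ with $t\ge h(x)$, the regular indecomposables of $\cA$, and the preinjectives $P(x,t)[1]$ with $t<h(x)$.

We call an indecomposable \emph{positive} if it is of one of the first two kinds.
An indecomposable of $\cA_h$ with a nonzero map to a positive one is positive.
Exceptional objects with the same class in $K_0(\cD)$ differ by an even shift.
So if they lie in hearts $\cA_h$ and $\cA_{h'}$, they are isomorphic.
We use this to verify isomorphisms by comparing classes.

\begin{lemma}\label{le:arm}
Let $E\in\cA$ be indecomposable, $t\ge\xi(y)$ and $r=\dim\Hom(P(y,t),E)>0$.
Suppose that $x$ equals $y$ or lies on an arm at $y$, and that $\xi(x)\ge t-d(x,y)$.
Then $\dim E_x\le r$.
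\end{lemma}
\begin{proof}
The height function $h=\max(\xi,t-d(y,-))$ has $h(y)=t$ and $h(x)=\xi(x)$.
Since $r>0$, we have $E\in\cA_h$.
The restriction of $E$ to the path formed by $y$ and the arm is a sum of thin indecomposables.
Each of them is nonzero at $y$, since otherwise it would split off from $E$.
\end{proof}

\begin{lemma}\label{le:cut}
Let $X,S\in\cA_h$ be thin indecomposables with disjoint supports, joined by an arrow $y\to j$ from the support of $S$ to that of $X$.
Then $\dim\Ext(S,X)=1$, and every map $P(y,h(y))\to S$ factors through the nonzero map $\tau^{-1}X\to S$.
If $X$ maps onto the simple object $L$ at $j$, then the nonzero map $X\to\tau S$ factors through $L$.
\end{lemma}
\begin{proof}
By \eqref{eq:ringel} we have $\Ext(V,X)\cong\Hom_\CC(V_y,X_j)$ for all $V\subset S$.
The image $V$ of $\tau^{-1}X\to S$ in $\cA_h$ has $\Ext(V,X)\ne0$, so $V_y=S_y$.
This gives the first factorization.
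The second is dual to the bijectivity of $\Ext(S,X)\to\Ext(S,L)$.
\end{proof}

\subsection{Rooted Objects}
Let $\cA_{i,m}$ be the heart of the height function $m-d(i,-)$.
In it, all arrows point away from the \emph{root} $i$.
\begin{definition}
For a subtree $T\ni i$, let $E_m(i,T)$ be the thin indecomposable object of $\cA_{i,m}$ with support $T$.
We call $T$ a \emph{sector} if it contains every branch at $i$ which it meets.
We call $T$ \emph{standard} if this holds for all branches other than arms.
\end{definition}
Let $\partial T$ be the set of vertices outside $T$ and adjacent to it.
In $\cA_{i,m}$ there is an exact sequence
\begin{equation}\label{eq:pres}
0\to\bigoplus_{z\in\partial T}P(z,m-d(i,z))\to P(i,m)\to E_m(i,T)\to0.
\end{equation}
In particular $E_m(i,\Delta)=P(i,m)$ and $\tau E_m(i,T)=E_{m-2}(i,T)$.
For $T'\subset T$, the space $\Hom(E_m(i,T),E_m(i,T'))$ is spanned by the \emph{canonical map}.
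This map is onto in $\cA_{i,m}$, but need not be onto in $\cA$.

If $T$ meets $\Delta_j$, the canonical map to $E_m(i,T\setminus\Delta_j)$ is called a \emph{pruning}.
By \eqref{eq:pres} and \eqref{eq:mesh}, its kernel $X$ in $\cA_{i,m}$ and the simple top $L$ of $X$ are
\begin{equation}\label{eq:XL}
X\cong E_{m-1}\big(j,T\cup(\Delta\setminus\Delta_j)\big),\qquad
L\cong E_{m-1}\big(j,\{j\}\cup(\Delta\setminus\Delta_j)\big)\cong E_{m-2}(i,\Delta\setminus\Delta_j).
\end{equation}
If $T$ is standard at $i$, then $T\cup(\Delta\setminus\Delta_j)$ is standard at $j$.

We speak of the \emph{star case} if the root has exactly three branches and all of them are arms.
Let these have $n_1\le n_2\le n_3$ vertices.
We then identify $T$ with the triple $(a,b,c)$ counting its vertices on the three arms, and write $E_m(a,b,c)$.

\begin{lemma}\label{le:moves}\mbox{}
\begin{enumerate}
\item If $\Delta_j$ is the only branch met by $T$, then $E_m(i,T)\cong E_{m-1}(j,T\setminus\{i\})$.
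\item Suppose that $T$ meets exactly two branches, both arms.
Let $T^-$ have one vertex fewer than $T$ on each of these arms and contain all other branches.
Then $E_m(i,T)\cong E_{m-2}(i,T^-)$.
\item In the star case, $E_m(1,1,1)\cong E_{m-4}(n_1-1,n_2-1,n_3-1)$.
In $\cA_{i,m-2}$, this object has dimension $2$ at $i$ and $1$ elsewhere.
\item A thin indecomposable of $\cA_{i,m}$ supported on an arm at $i$ is of the form $P(x,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:pres} and \eqref{eq:mesh}.
For the rest, let $P_z$ and $I_z$ denote the projectives and injectives of $\cA_{i,m}$.
Then $[\tau P_z]=-[I_z]$, and $I_z$ is thin with support the path from $i$ to $z$.

In (2), $\partial T^-$ consists of the two ends $z,z'$ of $T$.
Hence $[\tau E_m(i,T^-)]=[I_z]+[I_{z'}]-[I_i]=[E_m(i,T)]$.

In (3), put $F=E_m(n_1-1,n_2-1,n_3-1)$.
The same computation shows that $\tau F$ has dimension $2$ at $i$ and $1$ elsewhere.
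Thus $[\tau F]=2[P_i]-\sum_j[P_j]$, summed over the neighbors of $i$.
It follows that $[\tau^2F]=\sum_j[I_j]-2[I_i]=[E_m(1,1,1)]$.

In (4), the object is projective if its support contains the end of the arm.
Otherwise $\tau$ moves the support one step outward.
\end{proof}

\begin{lemma}\label{le:boundary}
Let $T$ be standard and suppose $E=E_m(i,T)\in\cA$.
\begin{enumerate}
\item If $m=\xi(i)$, then $E$ is thin in $\cA$.
\item If $m>\xi(i)$, then the cokernel in $\cA$ of $P(i,m)\to E$ is supported on vertices $x$ with $\dim E_x=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in\Delta_j$ and suppose $I=P(z,m-d(i,z))[1]\in\cA$.
Since $\xi(x)\le m+d(i,x)$, it follows from \eqref{eq:support} that $I$ is supported on vertices $x\in\Delta_j$ with $\xi(x)>m-d(i,x)$.

(1) We have $\dim E_i=1$, so Lemma~\ref{le:arm} deals with the arms.
Each summand on the left of \eqref{eq:pres} is either the projective $P_z\subset P_i$ of $\cA$ or a shift $I[-1]$ as above.
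Its class is therefore supported in the branch of $z$.
On a branch contained in $T$, the dimension vector of $E$ is thus that of $P_i$.
On a branch $\Delta_j$ disjoint from $T$, it is zero if $i\to j$ in $Q$, and is that of $I_j$ if $j\to i$.

(2) By \eqref{eq:pres}, the cokernel is the sum of the objects $I$ above with $z\in\partial T$.
Neighbors $z$ of $i$ do not contribute, as $m-1\ge\xi(z)$.
All other $z\in\partial T$ lie on arms, and Lemma~\ref{le:arm} applies with $(y,t)=(i,m)$.
\end{proof}

\subsection{Positive Subtrees}
Call $T$ \emph{positive} if $E_m(i,T)$ is positive.
This is independent of $m$ and passes to larger subtrees.
A path starting at $i$ is not positive, since it supports an injective of $\cA_{i,m}$.

If $T$ is positive and $m\ge\xi(i)$, then $E_m(i,T)\in\cA$.
Indeed, this object is either regular or equal to some $P(x,t)$, and in the latter case $t\ge m+d(i,x)\ge\xi(x)$.

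\begin{lemma}\label{le:positive}
A subtree $T\ni i$ is positive in each of the following cases.
\begin{enumerate}
\item Some extended Dynkin subtree $\Gamma\ni i$, with minimal imaginary root $\delta$, has $\sum_{z\in\partial T\cap\Gamma}\delta_z\le\delta_i$.
\item $T$ contains a branch which is not an arm.
\item $T$ meets two arms, and we are not in the star case.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $\cA_{i,m}$, the restriction $F$ of $E=E_m(i,T)$ to $\Gamma$ is a quotient of $E$.
The Euler form of $\Gamma$ gives $\langle F,\delta\rangle=\delta_i-\sum_z\delta_z\ge0$, so $F$ is not preinjective over $\Gamma$.
Hence $F$, and with it $E$, has nonzero maps to infinitely many indecomposables.
So $E$ is not preinjective.

(2) We may take $T=\{i\}\cup\Delta_j$.
Apply Lemma~\ref{le:moves}(1) until the root has moved to the first vertex $k\in\Delta_j$ of valency at least three.
The boundary is now a single vertex.
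There is an extended Dynkin subtree in which $k$ has valency at least three.
Then $\delta_k$ is a largest entry of $\delta$, and (1) applies.

(3) We may take $T=\{i,j,j'\}$, with $j$ and $j'$ on the two arms.
As $\Delta$ is not a path, either $i$ has valency at least four or it has a third branch which is not an arm.
Apply (1) to a subtree of type $\tilde D$ having $j$ and $j'$ as leaves.
\end{proof}

In the star case a few subtrees need separate treatment.
We call them \emph{critical} and list them in the following table, together with the root $\delta$ of a subtree of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.
\[
\begin{array}{c|l|l|l}
\text{type}&\text{arms}&\delta&\text{critical subtrees}\\\hline
\mathrm{I}&n_1\ge2&(3;\,2,1;\,2,1;\,2,1)&(1,1,1)\\
\mathrm{II}&n_1=1,\ n_2\ge3&(4;\,2;\,3,2,1;\,3,2,1)&(1,1,1),\ (0,2,2)\\
\mathrm{III}&n_1=1,\ n_2=2,\ n_3\ge5&(6;\,3;\,4,2;\,5,4,3,2,1)&(1,1,c)\text{ with }c\ge1
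\end{array}
\]
Outside the star case no subtree is critical.
Note that a sector is never critical, and that $(1,1,1)$ is positive in all three types.

\begin{definition}
A pair $T\supset T'$ of positive standard subtrees is \emph{admissible} if $T'$ is not critical, or $T=T'$, or both are critical of type III.
\end{definition}

\begin{proposition}\label{pro:cases}
Every admissible pair $T\supset T'$ satisfies one of the following.
\begin{enumerate}
\item[(a)] For some branch $\Delta_j$ meeting $T$, both $T\setminus\Delta_j$ and $T'\setminus\Delta_j$ are positive and not critical.
\item[(b)] $T=T'=\{i\}\cup\Delta_j$ for some $j$.
\item[(c)] $T$ and $T'$ meet the same two arms and no other branch, and $T^-\supset (T')^-$ is admissible.
\item[(d)] $T=T'=(1,1,1)$.
\item[(e)] We are in type III, with $T=(1,1,c)$, $c\ge2$, and $T'=(1,1,c')$, $c'\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
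If $T'$ is critical, then (d) or (e) holds, or $T=T'=(0,2,2)$ and (c) holds.
So assume that $T'$ is not critical and that (a) fails.

In (a), the condition on $T'\setminus\Delta_j$ implies the one on $T\setminus\Delta_j$.
To see this, it suffices to check that no proper subtree of $(0,2,2)$ is positive in type II.
Lemma~\ref{le:moves}(2) takes $(0,1,2)$ to $(1,0,1)$ and then to the path $(0,n_2,0)$, and $(0,2,1)$ is symmetric.
Thus there is no branch $\Delta_j$ meeting $T$ for which $T'\setminus\Delta_j$ is positive and not critical.
In particular, $T$ and $T'$ meet the same branches.

If one of these branches is not an arm, it is the only one by Lemma~\ref{le:positive}(2), and (b) holds.
Otherwise they are all arms.
There are at least two of them, because $T'$ is positive.
Outside the star case there are exactly two by Lemma~\ref{le:positive}(3), and (c) holds.

In the star case, suppose first that $T'$ meets all three arms.
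Lemma~\ref{le:positive}(1) then gives a positive noncritical subtree $T'\setminus\Delta_j$, which is a contradiction:
\begin{itemize}
\item In type I, some entry is at least $2$. Delete another arm and use $2+1+0\le3$.
\item In type II, one of the last two entries is at least $2$. Delete the other long arm and use $0+3+1\le4$.
\item In type III, we have $T'=(1,2,c)$. Delete the third arm and use $5\le6$.
\end{itemize}
So exactly one arm is missed, and $(T')^-$ contains this arm entirely.
Suppose that $(T')^-$ is critical.
In type I this is impossible.
In type II it forces $(T')^-=(1,1,1)$ and $T'=(0,2,2)$, which was excluded.
In type III the missed arm must be the first, as otherwise the first entry of $(T')^-$ is zero.
Then the second entry of $T^-$ is at most $1$, so $T^-$ is critical too.
Hence (c) holds.
\end{proof}

\section{Quiver Grassmannians}\label{sec:QG}
\noindent A \emph{cell decomposition} of a variety is a finite filtration by closed subsets whose successive differences are affine spaces.
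We call a variety \emph{paved} if it has one, and we count the empty variety as paved.
Products of paved varieties are paved.
A variety is paved if some closed subset and its complement are.

An \emph{affine bundle} is a Zariski locally trivial fibration in affine spaces.
Over an affine space it is trivial, by \cite{bcw} and the Quillen-Suslin theorem.
So an affine bundle over a paved variety is paved.
Finally, $M$ has property (C) if and only if its dual representation of $Q^{op}$ does.

\subsection{Torus Actions}
We use the theorem of Bia\l{}ynicki-Birula \cite{bb1,bb2} in the following form.
If $\CC^*$ acts on a smooth projective variety, then the fixed locus is smooth, and the variety has a filtration by closed subsets whose differences are affine bundles over the fixed components.
The next result is a version of the iterated localization in \cite[Section 4.2]{rw}, which goes back to \cite{wei}.

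\begin{proposition}\label{pro:torus}
If $\Gr(M)$ is smooth and some lift of $M$ has property (C), then $M$ has property (C).
\end{proposition}
\begin{proof}
Write $M=p_*N$ for an immersion $p:R\to Q$ of a finite tree, and replace $Q$ by the image of $p$.
We use induction on $|R_0|-|Q_0|$.
If $Q$ is a tree, then $p$ is an isomorphism.

Otherwise, let $c:Q_1\to\{0,1\}$ be the indicator function of one arrow on an unoriented cycle.
Choose $w:R_0\to\ZZ$ with $w(v')-w(v)=c(p\beta)$ for all arrows $\beta:v\to v'$.
Then $\hat p=(p,w)$ is an immersion into the quiver with vertices $Q_0\times\ZZ$ and arrows $(x,k)\to(y,k+c(\alpha))$ for $\alpha:x\to y$.
Summing around the cycle shows that $w$ does not factor through $Q_0$.
So the image of $\hat p$ has more vertices than $Q$.

Let $t\in\CC^*$ act on $N_v$ by $t^{w(v)}$.
Conjugation by $t$ multiplies $M_\alpha$ by $t^{c(\alpha)}$, so $\CC^*$ acts on $\Gr(M)$.
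The fixed points are the graded subrepresentations, and these form $\Gr(\hat p_*N)$.
This variety is smooth, hence paved by induction.
Therefore $\Gr(M)$ is paved.
\end{proof}

\subsection{Fibrations of Quiver Grassmannians}
The following two notions carry the induction.
The second plays the role of the condition $(\dagger)$ in \cite{rw}.
\begin{definition}
An epimorphism $\pi:E\to S$ is \emph{cellular} if $\{U\in\Gr(E):\pi(U)\in C\}$ is paved for every $\bfg$ and every locally closed paved subset $C\subset\Gr_\bfg(S)$.
A morphism $\varphi:E\to K$ is \emph{good} if the open set $\Gr(E)\setminus\Gr(\ker\varphi)$ is paved.
\end{definition}
Thus $E$ has property (C) exactly when its identity map is good.
The next lemma is immediate from the definitions.
\begin{lemma}\label{le:formal}\mbox{}
\begin{enumerate}
\item A composition of cellular epimorphisms is cellular.
\item Let $\pi:E\to S$ be cellular.
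If $\varphi:S\to K$ is good, then $\varphi\pi$ is good.
If $S$ has property (C), so does $E$.
\item If $\psi\varphi$ is good and the restriction of $\varphi$ to $\ker\psi\varphi$ is good, then $\varphi$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), stratify by the dimension vector of $\pi(U)$, which is semicontinuous in $U$.
For (3), use the closed subsets $\Gr(\ker\varphi)\subset\Gr(\ker\psi\varphi)$.
\end{proof}

Consider an exact sequence $\eta:0\to X\to E\xrightarrow{\pi}S\to0$ and its Caldero-Chapoton map $U\mapsto(U\cap X,\pi(U))$, see \cite{cc} and \cite[Section 3]{cefr}.
The collections of subspaces $U_x\subset E_x$ which induce a pair $(W,V)\in\Gr_\bff(X)\times\Gr_\bfg(S)$ form a torsor under $\bigoplus_x\Hom_\CC(V_x,X_x/W_x)$.
Being a subrepresentation is an inhomogeneous linear equation with linear part $d_{V,X/W}$.
It is solvable exactly when $\eta$ is killed by the surjection $\Ext(S,X)\to\Ext(V,X/W)$.
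In particular, the map is an affine bundle over the open set where $\Ext(V,X/W)=0$.

Now suppose that $\eta\ne0$ spans $\Ext(S,X)$.
Let $\gamma:X\to\tau S$ be the nonzero map, and let $S^X$ be the image of the nonzero map $\tau^{-1}X\to S$.
Since $\tau$ is left exact on $\rep Q$, the dual of $\Ext(V,X/W)$ is the subspace $\Hom(X/W,\tau V)$ of $\CC\gamma$.
It is nonzero exactly when $\gamma(W)=0$ and $\Hom(\tau^{-1}X,V)\ne0$.
We obtain the following result of \cite{cefr}.
\begin{lemma}\label{le:cc}
If $\eta\ne0$ spans $\Ext(S,X)$, then the Caldero-Chapoton map has empty fibers over the closed set $\{(W,V):\gamma(W)=0,\ V\supset S^X\}$, and is an affine bundle over its complement.\qed
\end{lemma}

\begin{corollary}\label{cor:cellular}
Suppose that $X$ has property (C).
Then $\pi$ is cellular in each of the following cases.
\begin{enumerate}
\item $\Ext(S,X)=0$.
\item $\eta\ne0$ spans $\Ext(S,X)$, the map $\gamma$ is good, and $\dim S_x=1$ for all $x$ in the support of $S/S^X$.
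\end{enumerate}
\end{corollary}
\begin{proof}
Let $C\subset\Gr_\bfg(S)$ be paved.
Its preimage is an affine bundle over $\Gr(X)\times C$, unless we are in case (2) and some $V\in C$ contains $S^X$.
In that event each $V_x$ is $0$ or $S_x$, so $\Gr_\bfg(S)$ is a point.
The preimage is then an affine bundle over $\Gr(X)\setminus\Gr(\ker\gamma)$.
\end{proof}
By part (1), a direct sum $\bigoplus M_k$ has property (C) if each $M_k$ does and $\Ext(M_k,M_l)=0$ for $k<l$.

\begin{lemma}\label{le:small}
If $E$ is a rigid representation of a tree and $\dim E_x\le2$ for all $x$, then every morphism $\varphi:E\to K$ is good.
\end{lemma}
\begin{proof}
The variety $\Gr_\bfe(E)$ lies in a product of projective lines.
By rigidity each $E_\alpha$ has maximal rank.
So each arrow either identifies two factors or imposes a linear condition on at most one factor.
As the quiver is a tree, $\Gr_\bfe(E)$ is empty or isomorphic to some $(\PP^1)^r$.
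In it, $\Gr_\bfe(\ker\varphi)$ is empty or a product of points and lines.
It is thus a union of cells of a product cell decomposition.
\end{proof}

\subsection{Cell Decompositions on Trees}
We return to the setting of Section~\ref{sec:trees}.
Quiver Grassmannians and dimensions refer to $\cA$.

\begin{theorem}\label{th:tree}
Let $T$ be a positive standard subtree with root $i$, let $m\ge\xi(i)$, and put $E=E_m(i,T)$.
\begin{enumerate}
\item[(A)] If $m>\xi(i)$ and $T\setminus\Delta_j$ is positive and not critical, then the pruning $E\to E_m(i,T\setminus\Delta_j)$ is a cellular epimorphism in $\cA$.
\item[(B)] If $T\supset T'$ is admissible, then the canonical map $\varphi:E\to K=E_m(i,T')$ is good.
In particular, $E$ has property (C).
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $\dim E$.
For each dimension we first prove (A), and then prove (B) by induction on $m$, which is bounded below by $\min\xi$.

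\smallskip\noindent\emph{Proof of (A).}
Put $S=E_m(i,T\setminus\Delta_j)$, and let $X$ and $L$ be as in \eqref{eq:XL}.
The object $X$ is positive because it maps to $E$, and $m-1\ge\xi(j)$.
So $0\to X\to E\to S\to0$ is a nonsplit exact sequence in $\cA$, and $X$ has property (C) by induction.

We apply Corollary~\ref{cor:cellular}(2).
By Lemma~\ref{le:cut}, $\dim\Ext(S,X)=1$ and $S^X$ contains the image of $P(i,m)$.
So Lemma~\ref{le:boundary}(2) gives the condition on $S/S^X$.

It remains to show that $\gamma:X\to L\to\tau S$ is good.
If $m-1=\xi(j)$, then $X$ is thin and this is clear.
Otherwise $X\to L$ is a composition of prunings at the root $j$ whose targets are positive sectors.
It is therefore cellular by induction.
The map $L\to\tau S$ is the canonical map of the admissible pair $\Delta\setminus\Delta_j\supset T\setminus\Delta_j$ at height $m-2\ge\xi(i)$.
It is good because $\dim L\le\dim X<\dim E$.
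Now use Lemma~\ref{le:formal}(2).

\smallskip\noindent\emph{Proof of (B).}
If $m=\xi(i)$, then $E$ is thin.
So let $m\ge\xi(i)+2$.
We go through the cases of Proposition~\ref{pro:cases}.

\smallskip\noindent\emph{Case (a).}
Put $K'=E_m(i,T'\setminus\Delta_j)$.
The composition $E\to E_m(i,T\setminus\Delta_j)\to K'$ is good, by (A) and induction.
If $K=K'$ we are done.
Otherwise, by Lemma~\ref{le:formal}(3), it suffices to show that $\varphi$ is good on the kernel of $E\to K'$.

In $\cA_{i,m}$ this kernel is $X\oplus\bigoplus_{k\ne j}R_k$, where $R_k$ is thin with support $(T\setminus T')\cap\Delta_k$.
These summands have no extensions between them, as their supports are not adjacent.
Each nonzero $R_k$ has the form $P(x,t)$.
Indeed, it is either $P(k,m-1)$ or covered by Lemma~\ref{le:moves}(4).

Taking cohomology with respect to $\cA$, we find that the kernel in $\cA$ is $X\oplus R$, where $R$ is the sum of those $R_k$ which lie in $\cA$.
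By induction $R$ has property (C).
So the projection $X\oplus R\to X$ is cellular by Corollary~\ref{cor:cellular}(1).
The restriction of $\varphi$ factors as
\[X\oplus R\to X\to X'\hookrightarrow K,\]
where $X'$ is the kernel of the pruning $K\to K'$.
By \eqref{eq:XL}, $X\to X'$ is a canonical map at the root $j$.
Either $X=X'$, or $j$ has valency two and no subtree at $j$ is critical.
So the pair is admissible, and $X\to X'$ is good by induction.

\smallskip\noindent\emph{Cases (b) and (c).}
By Lemma~\ref{le:moves}(1) and (2), $\varphi$ is the canonical map of an admissible pair at height $m-1\ge\xi(j)$ or $m-2\ge\xi(i)$, respectively.
The induction on $m$ applies.

\smallskip\noindent\emph{Cases (d) and (e) with $m=\xi(i)+2$.}
Here \eqref{eq:mesh} gives $\dim E_i=3-1=2$.
Lemmas~\ref{le:arm} and~\ref{le:small} show that $\varphi$ is good.

\smallskip\noindent\emph{Case (d) with $m\ge\xi(i)+4$.}
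Use Lemma~\ref{le:moves}(3) and the induction on $m$.

\smallskip\noindent\emph{Case (e) with $m\ge\xi(i)+4$.}
Let $z_1,\dots,z_n$ be the third arm, numbered outward.
Put $S=E_m(1,1,1)$.
The kernel of $E\to S$ in $\cA_{i,m}$ is
\[X\cong E_{m-2}\big(z_2,\Delta\setminus\{z_{c+1},\dots,z_n\}\big).\]
It is positive and $m-2\ge\xi(z_2)$.
So $0\to X\to E\to S\to0$ is exact in $\cA$, and $X$ and $S$ have property (C) by induction.
We check the remaining hypotheses of Corollary~\ref{cor:cellular}(2), using Lemma~\ref{le:cut} for the arrow $z_1\to z_2$.

First, $S^X$ contains the image of $P(z_1,m-1)\to S$.
The cone of this map is $P(z_2,m-2)[1]\oplus I$, where
\[I=E_m(1,1,0)\cong E_{m-2}(0,0,n)\cong P(z_n,m-n-4)[1].\]
The first summand lies in $\cA[1]$.
So either $S^X=S$, or $I\in\cA$ and $S/S^X$ is a quotient of $I$.
By \eqref{eq:support} and the bound $\xi(x)\le m-4+d(i,x)$, such an $I$ is supported on vertices $z_k$ with $\xi(z_k)\ge m-2-k$.
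Lemma~\ref{le:moves}(3) gives $\dim\Hom(P(z_1,m-3),S)=1$.
Hence $\dim S_{z_k}\le1$ at these vertices, by Lemma~\ref{le:arm} with $(y,t)=(z_1,m-3)$.

Second, $\gamma$ factors through the simple object $L$ of $\cA_{i,m}$ at $z_2$.
Lemma~\ref{le:moves} gives
\[L\cong E_{m-4}(1,2,0)\cong E_{m-6}(0,1,n),\qquad \tau S\cong E_{m-6}(0,1,n-1).\]
If $m-2=\xi(z_2)$, then $X$ is thin and $\gamma$ is good.
Otherwise $X\to L$ is an isomorphism or a pruning at $z_2$, and so is cellular by (A).
If $m-4=\xi(i)$, then $L\to\tau S$ is good because $L$ is thin.
If $m-6\ge\xi(i)$, it is good by induction, since $(0,1,n-1)$ is positive and not critical.
So $\gamma$ is good in all cases.

Thus $E\to S$ is cellular, and hence good.
On its kernel $X$, the map $\varphi$ is zero if $c'=1$.
If $c'\ge2$, it is a canonical map at the root $z_2$ followed by a monomorphism, and is good by induction.
Lemma~\ref{le:formal}(3) completes the proof.
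\end{proof}

\begin{corollary}\label{cor:sector}
Let $T$ be a sector and $m$ arbitrary.
If $E=E_m(i,T)$ lies in $\cA$, then it has property (C).
\end{corollary}
\begin{proof}
Theorem~\ref{th:tree} with $T=\Delta$ covers the indecomposable preprojectives, and duality covers the preinjectives.
So let $E$ be regular.
If $m\ge\xi(i)$, the theorem applies directly.

Otherwise, give $Q^{op}$ the height function $-\xi$.
Duality sends $P(x,t)[1]$ to $P^{op}(x,-t-2)$.
By \eqref{eq:pres} and \eqref{eq:mesh}, the dual of $E$ has class $[P^{op}(i,-m)]-\sum_j[P^{op}(j,-m-1)]$, where $j$ runs over the neighbors of $i$ in $T$.
So it is the object attached to a sector at height $-m>-\xi(i)$, and the theorem applies to it.
\end{proof}

\subsection{Arbitrary Acyclic Quivers}
\begin{theorem}\label{th:general}
Let $X'$ be a direct summand of $\rad P'_i$ over an acyclic quiver $Q'$.
Let $S$ be obtained from $P'_i/X'$ by any sequence of reflection functors.
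If $\Gr(S)$ is smooth, then $S$ has property (C).
\end{theorem}
\begin{proof}
We may assume $S\ne0$ and, by Lemma~\ref{le:twist}, that $X'$ is generated by arrows.
Then $P'_i/X'$ lifts to the quotient of an indecomposable projective of $\widetilde{Q'}$ by a summand of its radical.
Lemma~\ref{le:lift} gives a lift $\tilde S$ of $S$ to a finite tree $\Delta$.

If $\Delta$ is a Dynkin diagram, then all its representations have property (C) by \cite{cefr}.
Otherwise, the reflections identify the representations of the initial orientation of $\Delta$ with some $\cA_h$.
As $\tilde S\ne0$, the initial lift and $\tilde S$ are the same object of $\cD$.
By \eqref{eq:pres} this is the object attached to a sector, so it has property (C) by Corollary~\ref{cor:sector}.
Now apply Proposition~\ref{pro:torus}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:B} follows from Lemma~\ref{le:truncated} and Theorem~\ref{th:general}.
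It covers the indecomposable preprojectives, and by duality the indecomposable preinjectives.
Any finite list of these can be ordered so that $\Ext(M_k,M_l)=0$ for $k<l$.
Theorem~\ref{thm:A} now follows from Corollary~\ref{cor:cellular}(1).
\end{proof}

\section{Regular Representations}\label{sec:regular}
\noindent The functors $\tau^{\pm1}$ agree with the Coxeter functors up to the twist which changes the sign of every arrow \cite{gab}.
This twist does not affect quiver Grassmannians.

\subsection{Auslander-Reiten Components}
Regular components are tubes or of shape $\ZZ A_\infty$ \cite{rin}.
The quasi-simple representations in such a component form one $\tau$-orbit.
The following induction on the quasi-length should be compared with the treatment of tubes in \cite{cefr}.

\begin{proposition}\label{pro:component}
Let $E$ be a regular exceptional representation.
Then the quasi-simple representations in its component are exceptional.
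If they have property (C), so does $E$.
\end{proposition}
\begin{proof}
Let $E\to S$ be the projection onto the quasi-top.
If $E\ne S$, its kernel is given by an irreducible monomorphism $X\to E$, and there are epimorphisms $E\to\tau^{-1}X\to S$ of which the first is not injective.
Since $E$ has only scalar endomorphisms, $\Ext(E,X)\cong\Hom(\tau^{-1}X,E)^*=0$.
It follows that $X$ is exceptional and $\dim\Ext(S,X)=1$.
The first claim follows by induction on the quasi-length.

For the second, we show by the same induction that $E\to S$ is cellular.
We have $S^X=S$, and $\gamma:X\to\tau S$ is the projection of $X$ onto its quasi-top.
So $\gamma$ is cellular by induction.
Hence $\gamma$ is good and $X$ has property (C), and Corollary~\ref{cor:cellular}(2) applies.
\end{proof}

Together with Theorem~\ref{thm:A} and Corollary~\ref{cor:cellular}(1), this gives the following.
\begin{corollary}\label{cor:reduction}
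All rigid representations of $Q$ have property (C) if and only if all quasi-simple regular exceptional ones do.\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
By Theorem~\ref{thm:A} we may assume that the component is regular.
Let $S$ be a truncated preprojective in it.
Its proper subrepresentations are preprojective by Lemma~\ref{le:truncated}(1), so $S$ is quasi-simple.
Hence each $\tau^kS$ is exceptional, and $\Gr(\tau^kS)$ is smooth.
By Lemma~\ref{le:truncated}(2) and Theorem~\ref{th:general}, each $\tau^kS$ has property (C).
Now apply Proposition~\ref{pro:component}.
\end{proof}

\subsection{Translates of String Modules}
We use the notation of Section~\ref{sec:trees}.
A \emph{caterpillar} with root $i$ consists of a path $i=b_0,\dots,b_k$, its \emph{spine}, and some of the branches at the $b_l$ which avoid the spine, its \emph{legs}.
We require that no vertex of the spine carry an arm.
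A caterpillar with a leg is positive, by Lemmas~\ref{le:moves}(1) and~\ref{le:positive}(2).

\begin{lemma}\label{le:caterpillar}
Let $T$ be a caterpillar and $m\ge\xi(i)$, and suppose $E=E_m(i,T)\in\cA$.
\begin{enumerate}
\item For every sector $T^+\supset T$, the canonical map $E_m(i,T^+)\to E$ is good.
\item Suppose that $T$ has a leg and that the left term of \eqref{eq:pres} lies in $\cA$.
Then $E$ has property (C).
It is thin if $m=\xi(i)$.
If $m>\xi(i)$, every pruning of $E$ which retains a leg is cellular.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are proved by induction on the length $k$ of the spine.

(1) If $m=\xi(i)$, the source is thin.
Otherwise $T\ne\{i\}$, because $E\in\cA$.
By Theorem~\ref{th:tree}(A) we may assume that $T^+$ and $T$ meet the same branches.
For $k=0$ we then have $T^+=T$, and Theorem~\ref{th:tree}(B) applies.
If $k>0$ and there is no leg at $i$, move the root to $b_1$ by Lemma~\ref{le:moves}(1).
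If there is a leg at $i$, the pruning $E_m(i,T^+)\to E_m(i,T\setminus\Delta_{b_1})$ is good and has kernel $P(b_1,m-1)$.
On this kernel, our map is the canonical map to a caterpillar with root $b_1$, followed by a monomorphism.
Conclude by induction and Lemma~\ref{le:formal}(3).

(2) The map $P(i,m)\to E$ is onto in $\cA$, so $E$ is thin if $m=\xi(i)$.
Let $m>\xi(i)$, and let $E\to S$ be a pruning which retains a leg, with $X$ and $L$ as in \eqref{eq:XL}.
Then $S^X=S$ by Lemma~\ref{le:cut}.
The object $X$ is either $P(j,m-1)$ or attached to a caterpillar with a shorter spine which satisfies our hypotheses.
By Theorem~\ref{th:tree} or by induction, $X$ has property (C), and either $X$ is thin or $X\to L$ is cellular.
The map $L\to\tau S$ is good by (1).
So $E\to S$ is cellular by Corollary~\ref{cor:cellular}(2).

To obtain property (C), prune down to one branch containing a leg and apply Lemma~\ref{le:moves}(1).
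The result is a sector or a caterpillar with a shorter spine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Type $\tilde A$ is covered by \cite{cefr}.
For any other $Q$ as in the theorem, every branch of $\widetilde Q$ contains a vertex of valency at least three.
By duality we may assume $M=\tau^{-k}N$, with $N$ a string module and $k\ge0$.
By Proposition~\ref{pro:torus} it suffices to treat a lift, and for $k=0$ there is a thin one.

Let $k\ge1$.
Lemma~\ref{le:lift} gives a lift $E\in\cA$ on a finite tree $\Delta$.
For $h=\xi+2k$, it is a thin object of $\cA_h$ supported on a path $v_1,\dots,v_n$.
We take $\Delta$ so large that it is not Dynkin and no $v_r$ carries an arm.

Cut the path at all arrows of the form $v_{r+1}\to v_r$.
This gives uniserial objects $R_1,\dots,R_s$ of $\cA_h$ and exact sequences
\begin{equation}\label{eq:string}
0\to R_l\to E_l\to E_{l+1}\to0,\qquad E_1=E,\quad E_s=R_s.
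\end{equation}
Let $b_l$ be the top vertex of $R_l$.
By \eqref{eq:pres}, $R_l=E_{h(b_l)}(b_l,T_l)$ for a caterpillar $T_l$.
Its spine is the support of $R_l$, and its legs are the branches attached by arrows pointing into the spine.
For $l<s$ there is a leg containing $b_{l+1}$, so $R_l\in\cA$.

Suppose that $R_s\notin\cA$.
Then $s\ge2$, the object $R_s$ is the injective of $\cA_h$ at $v_n$, and $h>\xi$ on its support.
Lower $h$ by two at each vertex of this support in turn, starting with $b_s$.
These are reflections at sources.
They keep $E$ thin, remove $v_n$ from its support, and merge the last two pieces.
After repeating this if necessary, all $R_l$ lie in $\cA$.
We still have $h\ge\xi$, with strict inequality at each $b_l$ and on the support of each $R_l$ with $l<s$.
Each $R_l$ has property (C), either by Lemma~\ref{le:caterpillar}(2) or because it is preinjective.

Fix $l<s$.
Put $b=b_{l+1}$, and let $B$ be the leg of $T_l$ containing $b$.
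Going along the spine, prune all other legs and move the root by Lemma~\ref{le:moves}(1).
This gives a cellular epimorphism $R_l\to E_{h(b)-2}(b,B)$.
The canonical map from its target to $\tau R_{l+1}$ is good by Lemma~\ref{le:caterpillar}(1).
Both maps are bijective on $\Hom(P(b,h(b)-2),-)$, so their composition is nonzero.
Followed by the inclusion $\tau R_{l+1}\subset\tau E_{l+1}$, it is the map $\gamma$ of the sequence \eqref{eq:string}.
Thus $\gamma$ is good.
Moreover, $P(b,h(b))\to R_{l+1}$ is onto in $\cA$.
So Lemma~\ref{le:cut} shows that $S^X=R_{l+1}$ for this sequence.

We now show by descending induction on $l$ that each stratum of $\Gr(E_l)$ given by the dimension vector of $U\cap R_l$ is paved.
For $l=s$ this is property (C) for $R_s$.
If it holds for $l+1$, then the closed set $Z=\{V\in\Gr(E_{l+1}):V\supset R_{l+1}\}$ and its complement are paved.
By Lemma~\ref{le:cc}, each stratum of $\Gr(E_l)$ is an affine bundle over a variety
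\[\Big(\big(\Gr_\bff(R_l)\setminus\Gr_\bff(\ker\gamma)\big)\times Z\Big)\ \cup\ \Big(\Gr_\bff(R_l)\times\big(\Gr(E_{l+1})\setminus Z\big)\Big).\]
The first part is closed in the union, and both parts are paved.
This completes the induction.
For $l=1$ we conclude that $E$ has property (C).
\end{proof}

\end{document}
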